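\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Wobv}{\mathrm W_{\mathrm{obv}}}
\newcommand{\Wexpl}{\mathrm W_{\mathrm{expl}}}
\newcommand{\Wq}{\mathrm W^{?}}
\newcommand{\Wup}{\mathrm W^{\uparrow}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
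\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{Explicit Serre weights without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gee, Herzig and Savitt proved that three recipes for the Serre weights of a tame inertial $L$-parameter agree when the parameter is sufficiently generic. We prove, for every tame parameter, that their two explicit recipes give the same $p$-regular weights as the recent recipe of Bhatt, Gee and Kisin, and that these include all the $p$-regular weights given by Herzig's recipe. We deduce that the optimal genericity constant in the theorem of Gee, Herzig and Savitt is the Coxeter number. Examples for $\GL_4$ and $\GL_5$ show that no two of their three recipes agree on all regular weights.
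\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our aim is to determine how far the comparison theorem of Gee, Herzig and Savitt \cite[Thm.~10.2.11]{GHS} depends on its genericity hypothesis. We recall that theorem and the later work on it in Sections~\ref{ss:recipes} and~\ref{ss:later}, and state our results in Section~\ref{ss:this}.

\subsection{Three recipes for the weights}\label{ss:recipes}

Let $G$ be a connected reductive group over $\Z_p$ with simply connected derived group, connected centre and a local twisting element $\eta$, as in \cite[Hyp.~9.1.1]{GHS}. The main example is the restriction of scalars of $\GL_n$ from an unramified extension. Write $X$ for the character group of a maximal torus $T$ in a Borel subgroup, and $W$ for the Weyl group. For dominant $\lambda\in X$, let $W(\lambda)$ be the dual Weyl module and $F(\lambda)$ its socle. The \emph{Serre weights}, that is, the irreducible $\Fpbar$-representations of $G(\Fp)$, are the $F(\lambda)$ with $\lambda$ in the set $X_1$ of $p$-restricted weights.

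Every tame inertial $L$-parameter $\tau:I_{\Qp}\to\widehat G(\Fpbar)$ is equivalent to one of the explicit parameters $\tau(w,\mu)$ with $w\in W$ and $\mu\in X$ \cite[\S9.2]{GHS}. Its \emph{obvious weights} are those coming from crystalline lifts built out of characters. By \cite[Prop.~9.3.7]{GHS} they form the set
\[
\Wobv(\tau)=\{F(\lambda):\lambda\in X_1,\ \tau\cong\tau(w,\lambda+\eta)\text{ for some }w\in W\}.
\]
Three candidates for the full set of weights are considered in \cite{GHS}.
\begin{itemize}
\item The set $\cC(\Wobv(\tau))$ is the smallest set containing $\Wobv(\tau)$ which contains $F(\lambda)$, for $\lambda\in X_1$, as soon as it contains a Jordan--H\"older factor of $W(\lambda)|_{G(\Fp)}$. The added weights are called \emph{shadow weights}.
\item The set $\Wexpl(\tau)$ is defined recursively in the same way, with a further rule. It contains $F(\lambda)$ if $\tau$ factors through a parameter $\tau^M$ of a standard Levi subgroup $M$, and $\Wexpl(\tau^M)$ contains a Jordan--H\"older factor of $W^M(w(\lambda+\eta)-\eta)$ for some $w\in W$ making this weight $M$-dominant. The added weights are called \emph{obscure}.
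\item The set $\Wq(\tau)$, modelled on Herzig's conjecture \cite{Her}, consists of the weights $F(w_0(\lambda-(p-1)\eta)-\eta)$. Here $F(\lambda)$ runs over the regular Jordan--H\"older factors of the reduction of a Deligne--Lusztig representation $V(\tau)$.
\end{itemize}

A weight $F(\lambda)$ is \emph{regular} if $\pr\lambda\alpha<p-1$ for all simple roots $\alpha$. It is \emph{$\delta$-deep} if $\pr{\lambda+\eta}\beta$ is at distance more than $\delta$ from $p\Z$ for all roots $\beta$, and \emph{$p$-regular} if it is $0$-deep. Following \cite[Def.~10.1.12]{GHS}, we call $\tau$ \emph{$\delta$-generic} if $\tau\cong\tau(w,\mu)$ with $\delta<\pr{\mu+\eta}\beta<p-\delta$ for all positive roots $\beta$. The comparison theorem says that
\begin{equation}\label{eq:GHS}
\Wq(\tau)=\Wexpl(\tau)=\cC(\Wobv(\tau))
\end{equation}
for all $\delta$-generic $\tau$, where $\delta$ is an unspecified constant independent of $p$. For $\GL_3$ over $\Qp$, and with Herzig's original form of $\Wq$, the three sets have the same regular weights for every $\tau$ \cite[\S8.2]{GHS}.

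\subsection{Later work}\label{ss:later}

Let $\uparrow$ be the strong linkage order of \cite[II.6.4]{Jan}, and put
\[
\Wup(\tau)=\left\{F(\lambda):\ \begin{array}{l}\lambda\in X_1,\text{ and }\tau\cong\tau(w,\lambda'+\eta)\text{ for some }w\in W\\ \text{and some }\lambda'\uparrow\lambda\text{ with }\lambda'+\eta\text{ dominant}\end{array}\right\}.
\]
For sufficiently generic $\tau$ this is $\Wq(\tau)$, by \cite[Prop.~6.28]{Her} and \cite[Prop.~10.1.13]{GHS}. Bhatt, Gee and Kisin \cite[\S5]{BGK} consider this set for all $\tau$; up to sign conventions it is their $W^{\mathrm{explicit}}$. They prove that it contains every weight arising from a crystalline lift, and that it equals $\Wq(\tau)$ under an explicit genericity hypothesis. They also discuss its relation to $\Wexpl(\tau)$ for $\GL_3$. Le, Le Hung, Levin and Morra \cite{LLHLM} had earlier found the optimal range for Jantzen's generic decomposition of Deligne--Lusztig representations.

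These results control $\Wq(\tau)$. As far as we know, the shadow and obscure weights have been determined in arbitrary rank only under the hypothesis of \cite{GHS}.

\subsection{This paper}\label{ss:this}

Our main result has no hypothesis on $\tau$ or on $p$.

\begin{thm}\label{thm:A}
Let $\tau$ be any tame inertial $L$-parameter.
\begin{enumerate}
\item We have $\cC(\Wobv(\tau))\subset\Wexpl(\tau)\subset\Wup(\tau)$ and $\Wq(\tau)\subset\Wup(\tau)$.
\item The sets $\cC(\Wobv(\tau))$, $\Wexpl(\tau)$ and $\Wup(\tau)$ have the same $p$-regular weights.
\end{enumerate}
In particular no obscure weight is $p$-regular, and every $p$-regular weight in $\Wq(\tau)$ is an obvious or a shadow weight.
\end{thm}

Together with the theorem of \cite{BGK} just mentioned, this has the following consequence. If a semisimple parameter $\overline\rho$ has a crystalline lift with Hodge--Tate cocharacter $\lambda+\eta$, and $F(\lambda)$ is a $p$-regular Serre weight, then $F(\lambda)$ is an obvious or a shadow weight of $\overline\rho$.

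We can also find the best constant in \eqref{eq:GHS}. Suppose that $G$ is not a torus, and let $h=1+\max_\beta\pr\eta\beta$ be its Coxeter number.

\begin{thm}\label{thm:B}\leavevmode
\begin{enumerate}
\item For every $\tau$, the four sets in Theorem~\ref{thm:A} have the same $(h-1)$-deep weights.
\item If $\tau$ is $h$-generic, then the four sets are equal.
\item If $p>3h^2$, then \eqref{eq:GHS} fails for some $(h-1)$-generic $\tau$.
\end{enumerate}
\end{thm}

The equality $\Wq(\tau)=\Wup(\tau)$ in (ii) is essentially a restatement of the main theorem of \cite{LLHLM}. What is new in (ii) is the comparison with the other two sets.

In view of the case of $\GL_3$, one might hope that \eqref{eq:GHS} holds for all $\tau$ after restricting to regular weights. We show that no two of the three sets agree in this sense. It also follows that Theorem~\ref{thm:A}(ii) does not extend to regular weights, and that $\Wq(\tau)$ cannot be added to it.

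\begin{prop}\label{prop:C}
For $\GL_4$ and $p\ge11$, there is a parameter with a regular weight in $\Wq\setminus\Wexpl$, and a parameter with a regular obscure weight. For $\GL_5$ and $p>100$, there is a parameter with a $p$-regular weight in $\cC(\Wobv)\setminus\Wq$.
\end{prop}

We do not describe all the weights in $\Wexpl(\tau)$ that fail to be $p$-regular, and we do not know whether the depth in Theorem~\ref{thm:B}(i) is optimal.

The outline of the proof of Theorem~\ref{thm:A}(ii) comes from \cite[Prop.~10.2.8]{GHS}. One descends from a given weight to an obvious one, using in turn Jantzen's sum formula and Steinberg's tensor product theorem. The latter moves the highest weight by a small amount, and genericity is used in \cite{GHS} to keep it inside its alcove. Without genericity the weight may reach or cross walls, even if it was $p$-regular at the start, and Example~\ref{ex:GL4} shows that the descent can stop at a wall. We therefore introduce a class of \emph{rigid} weights, which may lie on walls, and prove that both steps can be carried out within this class.

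Section~\ref{sec:alcoves} contains the alcove geometry that we need. The two parts of Theorem~\ref{thm:A} are proved in Sections~\ref{sec:upper} and~\ref{sec:main}, Theorem~\ref{thm:B} in Section~\ref{sec:herzig}, and Proposition~\ref{prop:C} in Section~\ref{sec:examples}.

\subsection{Notation and conventions}

Let $\Phi\supset\Phi^+\supset\Delta$ be the roots, positive roots and simple roots, let $w_0\in W$ be the longest element, and let $X^0\subset X$ be the annihilator of the coroots. Let $\pi$ be the finite order automorphism of the based root datum for which Frobenius acts on $X$ as $p\pi^{-1}$. We have $\pi\eta=\eta$ and $\pr\eta\alpha=1$ for $\alpha\in\Delta$. Serre weights are parametrised by $X_1/(p-\pi)X^0$.

For $v\in X\otimes\R$ put $\|v\|=\sum_{\beta>0}\pr v\beta$ and $h_v=\max_{\beta\in\Phi}\pr v\beta$. For dominant $\kappa$, let $\Pi(\kappa)$ be the set of weights of $W(\kappa)$. It is $W$-stable, and with $\xi$ it contains $\xi-j\beta$ for every root $\beta$ and every integer $j$ between $0$ and $\pr\xi\beta$.

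It is convenient to add $\eta$ to all highest weights. For strictly dominant $z\in X$ we put
\[
\nabla(z)=W(z-\eta),\qquad L(z)=F(z-\eta),
\]
and we call $z$ \emph{restricted} if $z-\eta\in X_1$. Accordingly the \emph{walls} are the hyperplanes $H_{\beta,m}=\{v:\pr v\beta=mp\}$ with $\beta\in\Phi$ and $m\in\Z$. The reflections $s_{\beta,m}$ in them generate the affine Weyl group $W_p$, which acts simply transitively on the alcoves.

We say \emph{constituent} for a composition factor over the algebraic group $G\times\Fpbar$, and \emph{Jordan--H\"older factor} for one over $G(\Fp)$. A strictly dominant $z$ which is not restricted can be written as $z_0+p\kappa$, with $z_0$ restricted and $\kappa\notin X^0$ dominant. Steinberg's theorem then gives
\begin{equation}\label{eq:steinberg}
L(z)\cong L(z_0)\otimes F(\pi\kappa)\quad\text{as representations of }G(\Fp).
\end{equation}
Every constituent $L(z')$ of the right-hand side has $\|z'\|\le\|z_0\|+\|\kappa\|<\|z\|$.

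\section{Alcove geometry}\label{sec:alcoves}

\subsection{The linkage order}

A \emph{marked alcove} $a$ is an alcove together with a weight $|a|\in X$ in its closure. The group $pX\rtimes W$ acts on marked alcoves. When we say that $a$ is dominant, or lies on one side of a wall, we refer to the underlying alcove. For a possibly marked alcove $a$ and $\beta\in\Phi^+$, let $n_\beta(a)$ be the integer $n$ such that $a$ lies between $H_{\beta,n}$ and $H_{\beta,n+1}$. Put
\[
d(a)=\sum_{\beta>0}n_\beta(a),\qquad \beta\dn a=s_{\beta,n_\beta(a)}a,\qquad \beta\up a=s_{\beta,n_\beta(a)+1}a.
\]
If $a$ is dominant, $\alpha\in\Delta$ and $n_\alpha(a)>0$, then $\alpha\dn a$ is dominant.

The next definitions apply equally to weights, alcoves and marked alcoves. Write $a^+$ for the dominant element of $Wa$. Let $\preceq$ be the order generated by the relations $s_{\beta,m}a\prec a$, where $\beta\in\Phi^+$ and $a$ lies in the half-space $\pr\cdot\beta>mp$. This is $\uparrow$ shifted by $\eta$. It is preserved by translation by $pX$, and reversed by $-1$ and by $w_0$. We have $a\preceq a^+$, and $a-p\beta\prec a$ for $\beta\in\Phi^+$. On alcoves, $d$ is strictly increasing. For these facts see \cite[II.6.4--6.6]{Jan}.

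For $\beta\in\Phi$ of either sign and $m\ge0$, we call $\pr\cdot\beta>mp$ the \emph{far side} of $H_{\beta,m}$, and the opposite half-space the \emph{near side}. We say that $s_{\beta,m}$ is \emph{inward} for $a$ if $a$ lies on the far side. Let $P(a)$ be the set of all elements obtained from $a$ by a possibly empty sequence of inward reflections. Taking $m=0$ shows that $P(a)$ is $W$-stable and depends only on $Wa$. If $a$ is a marked alcove, then $b\mapsto|b|$ maps $P(a)$ onto $P(|a|)$.

We use two known results. The theorem of Ye and Wang \cite[Cor.~A.1.2]{GHS} says that if $b\preceq a$ are dominant, then they are joined by a $\preceq$-chain of dominant elements in which each step is a reflection. In the other direction, if $s$ is inward for $a$, then $(sa)^+\preceq a^+$ (\cite[II.6.8--6.9]{Jan}, or \cite[Prop.~A.1.9]{GHS}). Together these give
\begin{equation}\label{eq:P}
b\in P(a)\iff b^+\preceq a^+.
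\end{equation}
In particular $P(a)$ is finite.

The next lemma is a lifting property of a kind familiar for the generic order of \cite{Lus}.

\begin{lem}\label{lem:lift}
Let $\alpha\in\Delta$, and let $A\preceq B$ be alcoves with $n_\alpha(A)<n_\alpha(B)$. Then $\alpha\up A\preceq B$ and $A\preceq\alpha\dn B$.
\end{lem}

\begin{proof}
The two assertions are exchanged by $-1$, so we prove the first. Translating by $pX$, we may assume that $n_\alpha(A)=-1$ and that $A$ and $B$ lie in
\[
D=\{v:\pr v\alpha>-p,\ \pr v\gamma>hp\text{ for all }\gamma\in\Delta\setminus\{\alpha\}\}.
\]
As $D$ is a $pX$-translate of the dominant chamber, the theorem of Ye and Wang joins $B$ to $A$ by a descending chain of reflections inside $D$. Every positive coroot other than $\alpha^\vee$ is positive on $D$. So every wall $H_{\beta,m}$ with $\beta>0$ that meets $D$ has $m\ge0$, and $A\in P(B)$. Finally $B$ is dominant and $A^+=s_\alpha A=\alpha\up A$, so \eqref{eq:P} applies.
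\end{proof}

\subsection{Choosing a predecessor}

Call an alcove $B$ \emph{restricted} if $n_\alpha(B)=0$ for all $\alpha\in\Delta$.

\begin{lem}\label{lem:coatom}
Let $B$ be a restricted alcove. Let $\cU$ be an upward closed subset of the set of dominant alcoves $A\preceq B$, containing an element other than $B$. Then there is $A\in\cU$ such that $d(A)=d(B)-1$ and $\alpha\dn A\notin\cU$ for all $\alpha\in\Delta$.
\end{lem}

\begin{proof}
For a type $s$ of codimension one face, write $As$ for the neighbour of $A$ across its face of type $s$. The map $A\mapsto As$ commutes with $W_p$. Let $A^\flat$ and $A^\sharp$ be the smaller and the larger of $A$ and $As$. Both $A\mapsto A^\flat$ and $A\mapsto A^\sharp$ preserve $\preceq$. Indeed, if $r$ is a reflection with $A\prec rA$, then either $As\prec rAs$, or the wall of $r$ separates $A$ from $As$ and $rA=As$.

We induct on $d(B)$. Since $B$ is not the lowest alcove, we can choose $s$ so that the wall between $B$ and $Bs$ separates $B$ from the lowest alcove. Then $Bs=B^\flat$ is restricted. If $Bs\in\cU$ we take $A=Bs$, for then no $\alpha\dn A$ is dominant.

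Suppose that $Bs\notin\cU$, so that no element of $\cU$ is $\preceq Bs$. Let $A\in\cU$. Since $A^\flat\preceq Bs$, we have $A^\flat=As$. This alcove is dominant: otherwise $n_\alpha(As)=-1$ and $A=\alpha\up(As)$ for some $\alpha\in\Delta$, and Lemma~\ref{lem:lift} gives $A\preceq Bs$. Next, suppose that $As\preceq A'\preceq Bs$ with $A'$ dominant. Then $A'^\sharp$ is dominant and $A\preceq A'^\sharp\preceq B$, so $A'^\sharp\in\cU$. As $A'\notin\cU$, this means that $A's\in\cU$.

Thus the pair $(Bs,\cU s)$ satisfies the hypotheses of the lemma. By induction there is $A\in\cU$ with $d(As)=d(B)-2$ and $\alpha\dn(As)\notin\cU s$ for all $\alpha\in\Delta$. Then $d(A)=d(B)-1$. If $n_\alpha(A)=n_\alpha(As)$, then $(\alpha\dn A)s=\alpha\dn(As)$, so $\alpha\dn A\notin\cU$. Otherwise $\alpha\dn A=As\preceq Bs$, and again $\alpha\dn A\notin\cU$.
\end{proof}

\subsection{Folding}

Let $\dist(a,b)$ be the number of walls separating $a$ from $b$. Fix a dominant $\kappa$, and let $a,b$ be marked alcoves with $|b|-|a|\in\Pi(\kappa)$. For any reflection $s\in W_p$ we have $|sb|-|sa|\in\Pi(\kappa)$. If the wall of $s$ separates $a$ from $b$, then
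\begin{equation}\label{eq:fold}
|sb|-|a|,\ |b|-|sa|\in\Pi(\kappa),\qquad \dist(a,sb)=\dist(sa,b)<\dist(a,b).
\end{equation}
The first assertion holds because both differences lie on the root string from $|b|-|a|$ to $|sb|-|sa|$; it needs only that $|a|$ and $|b|$ lie in opposite closed half-spaces. The second follows by folding a minimal gallery.

Parts (i) and (ii) below are related to \cite[Lem.~10.2.5]{GHS}, and (iii) is a monotonicity property of the type studied in \cite{Sob}.

\begin{lem}\label{lem:fold}
Let $a,b$ be marked alcoves with $|b|-|a|\in\Pi(\kappa)$.
\begin{enumerate}
\item If $b'\in P(b)$, there is $a'\in P(a)$ with $|b'|-|a'|\in\Pi(\kappa)$ and $\dist(a',b')\le\dist(a,b)$.
\item If $a\in P(a')$, there is $b'$ with $b\in P(b')$, $|b'|-|a'|\in\Pi(\kappa)$ and $\dist(a',b')\le\dist(a,b)$.
\item Fix a marked alcove $c$, and for $v\in X$ let $N(v)$ be the number of $c'\in P(c)$ with $v-|c'|\in\Pi(\kappa)$. If $v'\in P(v)$, then $N(v')\ge N(v)$.
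\end{enumerate}
\end{lem}

\begin{proof}
In each part it is enough to treat a single inward reflection $s$, and we use \eqref{eq:fold}. In (i) we have $b'=sb$. Take $a'=sa$ if $a$ is on the far side, and $a'=a$ otherwise. In (ii) we have $a=sa'$. Take $b'=sb$ if $b$ is on the near side, and $b'=b$ otherwise.

In (iii) we have $v'=sv$. Group the marked alcoves into pairs $\{c',sc'\}$ with $c'$ on the far side, so that $c'\in P(c)$ implies $sc'\in P(c)$. If either member of a pair is counted by $N(v)$, then $sc'$ is counted by $N(sv)$. If both are counted by $N(v)$, then both are counted by $N(sv)$.
\end{proof}

\begin{cor}\label{cor:tensor}
If $L(z)$ is a constituent of $\nabla(y)\otimes W(\kappa)$, then $P(z)\subset P(y)+\Pi(\kappa)$.
\end{cor}

\begin{proof}
As in characteristic zero, the character of the tensor product is a sum of characters $\ch\nabla(y+\xi)$ with $\xi\in\Pi(\kappa)$. By strong linkage \cite[II.6.13]{Jan} and \eqref{eq:P}, we have $z\in P(y+\xi)$ for one such $\xi$. Now apply Lemma~\ref{lem:fold}(i).
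\end{proof}

\section{An upper bound for the weight sets}\label{sec:upper}

\subsection{Presentations of a tame parameter}

Put $t(w,\mu)=(p-w\pi)^{-1}\mu\in X\otimes\Z_{(p)}$. Let $R(w,\mu)$ be the Deligne--Lusztig character of \cite[Def.~9.2.2]{GHS}. By \cite[Props.~9.2.1, 9.2.3]{GHS}, every $\tau$ can be written as $\tau(w,\mu)$ for a maximally split pair $(w,\mu)$, and for any such pair $V(\tau)=R(w,\mu)$ is a genuine representation.

\begin{lem}\label{lem:pres}
Let $(w,\mu)\in W\times X$, and put $g=w\pi$ and $\tau=\tau(w,\mu)$.
\begin{enumerate}
\item We have $\tau\cong\tau(\sigma g\sigma^{-1}\pi^{-1},\sigma(\mu+(p-g)\zeta))$ for all $\sigma\in W$ and $\zeta\in X$.
\item If $\beta\in\Phi$ satisfies $\pr\mu\beta=0$ and $g\beta=-\beta$, then $\tau\cong\tau(s_\beta w,\mu)$.
\item Suppose that $p\,t(w,\mu)$ lies on no wall, or equivalently that no root of $\widehat G$ is trivial on the image of $\tau$. Then $V(\tau)=R(w,\mu)$, and \textup{(i)} lists all pairs $(w',\mu')$ with $\tau\cong\tau(w',\mu')$.
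\end{enumerate}
\end{lem}

\begin{proof}
Write $t=t(w,\mu)$, and choose $e\ge1$ with $g^e=1$. By definition, $\tau$ is the composite of a fundamental character of niveau $e$ with the cocharacter
\[
\sum_{i=0}^{e-1}(pg^{-1})^i\mu=(p^e-1)gt
\]
of $\widehat T$. Under a suitable identification $\widehat T(\Fpbar)\cong X\otimes(\Z_{(p)}/\Z)$, it therefore sends a fixed generator of tame inertia to the class of $gt\equiv pt$. So $\tau\cong\tau(w',\mu')$ if and only if $t(w',\mu')\in Wt+X$.

The pair in (i) has invariant $\sigma(t+\zeta)$. In (ii) we have $(p+1)\pr t\beta=\pr\mu\beta=0$, so $s_\beta gt=gt$ and $t(s_\beta w,\mu)=t$.

In (iii) the centraliser of $\tau$ is a torus, since $G$ has connected centre. Hence $(w,\mu)$ is maximally split, and $t$ has trivial stabiliser in $X\rtimes W$. Any other pair for $\tau$ can be moved by (i) to a pair $(w',\mu')$ with $t(w',\mu')=t$. Then $w'\pi t-w\pi t\in X$, so $w'=w$ and $\mu'=\mu$.
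\end{proof}

Given $\tau$, we put
\[
Y=\{\mu\in X:\tau\cong\tau(w,\mu)\text{ for some }w\in W\},\qquad U=\{v\in X:P(v)\cap Y\ne\varnothing\}.
\]
Both sets are stable under $W$ and under translation by $(p-\pi)X^0$. If $P(v)$ meets $U$, then $v\in U$. By \eqref{eq:P}, for restricted $z$ we have
\[
L(z)\in\Wup(\tau)\iff z\in U,\qquad L(z)\in\Wobv(\tau)\iff z\in Y.
\]

\subsection{Shadow and obscure weights}

\begin{prop}\label{prop:closed}
Let $z$ be strictly dominant. If $\nabla(z)$ has a Jordan--H\"older factor in $\Wup(\tau)$, then $z\in U$.
\end{prop}

\begin{proof}
By strong linkage it is enough to prove this with $L(z)$ in place of $\nabla(z)$. We induct on $\|z\|$, the restricted case being clear. Otherwise write $z=z_0+p\kappa$ as in \eqref{eq:steinberg}. By induction, some constituent $L(z')$ of $L(z_0)\otimes F(\pi\kappa)$ has $z'\in U$. Corollary~\ref{cor:tensor} then shows that $\tau\cong\tau(w,y+\xi)$ for some $w\in W$, $y\in P(z_0)$ and $\xi\in\Pi(\pi\kappa)$.

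Put $\zeta=(w\pi)^{-1}\xi\in\Pi(\kappa)$. By Lemma~\ref{lem:pres}(i), $y+p\zeta\in Y$. For all $\sigma\in W$ we have $\sigma y+p\sigma\zeta\preceq z_0+p\sigma\zeta\preceq z$. So $y+p\zeta\in P(z)$.
\end{proof}

\begin{cor}\label{cor:expl}
We have $\cC(\Wobv(\tau))\subset\Wexpl(\tau)\subset\Wup(\tau)$.
\end{cor}

\begin{proof}
The first inclusion holds by definition. For the second we induct on the semisimple rank. The set $\Wup(\tau)$ contains $\Wobv(\tau)$, and it is closed under the rule defining $\cC$ by Proposition~\ref{prop:closed}.

Let $z$ be restricted, and suppose that $\tau$ factors through $\tau^M$ for a proper Levi subgroup $M$. Suppose that $\nabla^M(wz)$ has a Jordan--H\"older factor in $\Wexpl(\tau^M)$, and so in $\Wup(\tau^M)$. Proposition~\ref{prop:closed} for $M$ shows that $wz$ lies in the set $U$ attached to $\tau^M$. An inward reflection for $M$ is one for $G$, and a presentation of $\tau^M$ is one of $\tau$. Hence $wz\in U$, and so $z\in U$.
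\end{proof}

\subsection{Deligne--Lusztig representations}

For $\lambda\in X_1$ put $x(\lambda)=w_0(\lambda-(p-1)\eta)$, a dominant weight. If $F(\lambda)$ is regular, then $L(x(\lambda))\in\Wq(\tau)$ if and only if $F(\lambda)$ occurs in $\overline{V(\tau)}$. With the $G_1T$-modules $\widehat Z_1$ and $\widehat L_1$ of \cite[II.9]{Jan}, put
\begin{align*}
q_\lambda(\nu)&=[\widehat Z_1(\nu+(p-1)\eta):\widehat L_1(\lambda)],\\
c(\lambda,\lambda')&=\sum_{\kappa\text{ dominant}}[F(\lambda')\otimes F(\pi\kappa):F(\lambda+p\kappa)]_{G\times\Fpbar}.
\end{align*}
The terms with $\kappa\in X^0$ contribute $1$ to $c(\lambda,\lambda')$ if $F(\lambda)$ and $F(\lambda')$ are the same Serre weight, and $0$ otherwise. We need the following formula, in which $F(\lambda')$ runs over the Serre weights:
\begin{equation}\label{eq:CJ}
\sum_{\lambda'}c(\lambda,\lambda')\,[\overline{R(w,\mu)}:F(\lambda')]=\sum_{\nu\in\mu+(p-w\pi)X}q_\lambda(\nu).
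\end{equation}
Both sides compute the scalar product of $R(w,\mu)$ with the character of the projective cover of $\widehat L_1(\lambda)$. The formula is due to Chastkofsky \cite{Cha} and Jantzen \cite[\S\S2--3]{JanDL}. It is extended to our groups in the appendix to \cite{Her}, and is also the starting point of \cite{LLHLM}.

The function $q_\lambda$ is $W$-invariant \cite[II.9.16]{Jan}. If $q_\lambda(\nu)\ne0$, then strong linkage \cite[II.9.15]{Jan} gives $\lambda+\eta\preceq w_0\nu^++p\eta$, that is, $\nu^+\preceq x(\lambda)$. Thus
\begin{equation}\label{eq:support}
q_\lambda(\nu)\ne0\implies\nu\in P(x(\lambda)).
\end{equation}
The converse holds if $p\ge2h-2$, by \cite[Lem.~10.1.5]{GHS}.

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(i)}]
By Corollary~\ref{cor:expl}, only $\Wq(\tau)$ remains to be treated. Write $V(\tau)=R(w,\mu)$ with $\tau\cong\tau(w,\mu)$. If $F(\lambda)$ occurs in $\overline{V(\tau)}$, then the left-hand side of \eqref{eq:CJ} is positive. Since $\mu+(p-w\pi)X\subset Y$, it follows from \eqref{eq:support} that $x(\lambda)\in U$.
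\end{proof}

\section{The \texorpdfstring{$p$}{p}-regular weights}\label{sec:main}

In this section we prove Theorem~\ref{thm:A}(ii). We may assume that a $p$-regular Serre weight exists, so that every alcove contains a point of $X$.

\subsection{Rigid weights}

Call a marked alcove $a$ \emph{upper} if $|a|$ lies in the upper closure of its alcove, that is, if $\pr{|a|}\beta>n_\beta(a)p$ for all $\beta\in\Phi^+$. Each $v\in X$ is the mark of a unique upper marked alcove $[v]$, and $[v]$ is dominant if and only if $v$ is strictly dominant.

\begin{defn}
A strictly dominant weight $z\in U$ is \emph{rigid} if the following conditions hold.
\begin{enumerate}[label=(R\arabic*)]
\item Every dominant marked alcove $a\preceq[z]$ with $|a|\in U$ is upper.
\item If $\alpha\in\Delta$ and $n_\alpha([z])>0$, then the mark of $\alpha\dn[z]$ is not in $U$.
\end{enumerate}
\end{defn}

A restricted $z\in U$ lying on no wall is rigid, both conditions being automatic. The two propositions below allow us to pass from a rigid weight to a smaller one.

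\begin{prop}\label{prop:step1}
If $z$ is rigid and restricted, and $z\notin Y$, then $\nabla(z)$ has a constituent $L(y)$ with $y$ rigid and $y\prec z$.
\end{prop}

\begin{proof}
Identify the $W_p$-orbit of $[z]$ with the set of alcoves. Let $\cU$ be the set of dominant $a\preceq[z]$ with $|a|\in U$. It is upward closed. It contains an element whose mark lies in $Y$, and this element is not $[z]$. Take $a\in\cU$ as in Lemma~\ref{lem:coatom}. By (R1) we have $a=[y]$ for a strictly dominant $y\prec z$. The weight $y$ inherits (R1) from $z$, and it satisfies (R2) by the choice of $a$.

Choose $W_p$-conjugate weights $\tilde y$ and $\tilde z$ inside the alcoves of $[y]$ and $[z]$. Since $d([y])=d([z])-1$, the weight $\tilde y$ is maximal among the weights $\prec\tilde z$. By Jantzen's sum formula, $L(\tilde y)$ is then a constituent of $\nabla(\tilde z)$; see \cite[II.6.24]{Jan} or the proof of \cite[Prop.~10.2.8]{GHS}. The translation functor from $\tilde z$ to $z$ is exact and takes $\nabla(\tilde z)$ to $\nabla(z)$. It takes $L(\tilde y)$ to $L(y)$, because $y$ lies in the upper closure of the alcove of $\tilde y$ \cite[II.7.11, II.7.15]{Jan}.
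\end{proof}

\begin{prop}\label{prop:step2}
Let $z=z_0+p\kappa$ be rigid, with $z_0$ restricted and $\kappa\notin X^0$ dominant. Then $L(z_0)\otimes F(\pi\kappa)$ has a constituent $L(z')$ with $z'$ rigid.
\end{prop}

\subsection{The proof of Proposition~\ref{prop:step2}}

We keep the notation of the proposition, so that $[z]=[z_0]+p\kappa$ and $n_\alpha([z])=\pr\kappa\alpha$ for $\alpha\in\Delta$. We first note that
\begin{equation}\label{eq:box}
\text{if $b\preceq[z]$ is dominant and $|b|\in U$, then $b-p\kappa$ is dominant and upper.}
\end{equation}
It is upper by (R1). If it were not dominant, then $n_\alpha(b)<n_\alpha([z])$ for some $\alpha\in\Delta$. Lemma~\ref{lem:lift} would give $b\preceq\alpha\dn[z]$, contrary to (R2).

For $v\in X$ put
\[
\cN(v)=\{a\in P([z_0]):v-|a|\in\Pi(\pi\kappa)\}.
\]
The following uniqueness statement takes the place of genericity.

\begin{lem}\label{lem:unique}
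If $v\in U$ and $a\in\cN(v)$, then $\cN(v)=\{a\}$ and $v-|a|\in W\pi\kappa$.
\end{lem}

\begin{proof}
Suppose first that $v\in Y$. Choose any $w$ with $\tau\cong\tau(w,v)$, and put $g=w\pi$. We claim that for every $a\in\cN(v)$, the weight $|a|$ lies in an open Weyl chamber and
\begin{equation}\label{eq:straight}
a=\sigma^{-1}[\sigma|a|],\qquad v-|a|=g\sigma^{-1}\kappa,
\end{equation}
where $\sigma\in W$ takes $|a|$ to the dominant chamber.

Put $\zeta=g^{-1}(v-|a|)\in\Pi(\kappa)$, and choose $\sigma\in W$ so that $b=\sigma a+p\sigma\zeta$ is dominant. Then $|b|\in Y$ by Lemma~\ref{lem:pres}(i), and $b\preceq[z_0]+p\sigma\zeta$. Suppose that $\sigma\zeta\ne\kappa$. Then $\kappa-\sigma\zeta$ is a non-empty sum of simple roots. One of these, say $\alpha$, has $\pr\kappa\alpha>0$, since otherwise $\sigma\zeta$ would be longer than $\kappa$ for a $W$-invariant Euclidean norm. It follows that $b\preceq[z]-p\alpha\preceq\alpha\dn[z]$, contrary to (R2). Hence $\sigma\zeta=\kappa$. By \eqref{eq:box}, $\sigma a=b-p\kappa$ is dominant and upper, which proves the claim.

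Next we show that $v$ lies in an open Weyl chamber. Suppose that $\pr v\beta=0$ for a root $\beta$, whose sign we choose so that $\pr{|a|}\beta>0$. Then $s_\beta a\in\cN(v)$. Comparing \eqref{eq:straight} for $a$ and for $s_\beta a$ gives
\[
\pr{|a|}\beta\,\beta=-\pr{\sigma^{-1}\kappa}\beta\,g\beta.
\]
Here $\pr{\sigma^{-1}\kappa}\beta\ge0$, as $\sigma^{-1}\kappa$ lies in the closure of the chamber of $|a|$. So $g\beta=-\beta$. By Lemma~\ref{lem:pres}(ii), we could have chosen $s_\beta w$ in place of $w$. The same argument then gives $s_\beta g\beta=-\beta$, a contradiction.

If a wall $H_{\beta,0}$ separated $v$ from $|a|$, then $s_\beta a\in\cN(v)$ by \eqref{eq:fold}, and $v-s_\beta|a|$ would be strictly shorter than $v-|a|$. This is impossible, since both lie in $W\pi\kappa$ by \eqref{eq:straight}. Thus $|a|$ lies in the chamber of $v$. So $v$ determines $\sigma$, and then \eqref{eq:straight} determines $a$. This proves the lemma for $v\in Y$.

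In general, choose $\nu\in P(v)\cap Y$. Lemma~\ref{lem:fold}(iii) gives $\#\cN(v)\le\#\cN(\nu)\le1$. Put $\xi=(v-|a|)^+\le\pi\kappa$. By Lemma~\ref{lem:fold}(i) there is $a'\in P(a)$ with $\nu-|a'|\in\Pi(\xi)$. Then $a'\in\cN(\nu)$, so $\Pi(\xi)$ meets $W\pi\kappa$, and $\xi=\pi\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step2}]
Let $\cB$ be the set of marked alcoves $b$ with $|b|\in U$ and $|b|-z_0\in\Pi(\pi\kappa)$. We first check that it is non-empty. As $z\in U$, there is a dominant $b_0\preceq[z]$ with $\tau\cong\tau(w,|b_0|)$ for some $w$. By \eqref{eq:box} and \eqref{eq:P}, the marked alcove $a=b_0-p\kappa$ lies in $P([z_0])$. Also $|a|+w\pi\kappa\in Y$. Applying Lemma~\ref{lem:fold}(ii) to $a$ and an alcove marked by $|a|+w\pi\kappa$ gives an element of $\cB$.

Choose $b\in\cB$ with $\dist([z_0],b)$ minimal, and put $z'=|b|$.

\smallskip
\emph{The weight $z'$ is rigid.} By \eqref{eq:fold} and minimality, if the wall of a reflection $s$ separates $b$ from $[z_0]$, then $sz'\notin U$. Applied to the walls $H_{\alpha,0}$, this shows that $b$ is dominant, because $U$ is $W$-stable. Applied to $H_{\alpha,n_\alpha(b)}$ with $\alpha\in\Delta$ and $n_\alpha(b)>0$, it shows that the mark of $\alpha\dn b$ is not in $U$. It therefore suffices to show that every dominant $b'\preceq b$ with $|b'|\in U$ is upper; in particular this gives $b=[z']$.

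Suppose that such a $b'$ is not upper. Then some reflection $s=s_{\beta,n_\beta(b')}$ with $\beta>0$ fixes $|b'|$, and $s$ is inward for $b'$. By Lemma~\ref{lem:fold}(i) there is $a'\in\cN(|b'|)$ with $\dist(a',b')\le\dist([z_0],b)$. If $s$ were inward for $a'$, then $sa'$ would be a second element of $\cN(|b'|)$, contrary to Lemma~\ref{lem:unique}. So the wall of $s$ separates $a'$ from $b'$, and $\dist(a',sb')<\dist([z_0],b)$. Since $|sb'|=|b'|\in U$, applying Lemma~\ref{lem:fold}(ii) to $a'$ and $sb'$ gives an element of $\cB$ closer to $[z_0]$ than $b$. This is a contradiction.

\smallskip
\emph{The module $L(z')$ is a constituent.} By Lemma~\ref{lem:unique} we have $\cN(z')=\{[z_0]\}$ and $z'-z_0\in W\pi\kappa$. The character of $\nabla(z_0)\otimes W(\pi\kappa)$ is a non-negative combination of Weyl characters. By Brauer's formula the coefficient of $\ch\nabla(z')$ is
\[
\sum_{\sigma\in W}\sgn(\sigma)\dim W(\pi\kappa)_{z'-\sigma z_0}=1,
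\]
since $\sigma[z_0]\notin\cN(z')$ for $\sigma\ne1$. So $L(z')$ is a constituent of $L(y)\otimes F(\kappa')$, for some constituents $L(y)$ of $\nabla(z_0)$ and $F(\kappa')$ of $W(\pi\kappa)$. By Corollary~\ref{cor:tensor} we can write $z'=y'+\xi$ with $y'\in P(y)\subset P(z_0)$ and $\xi\in\Pi(\kappa')\subset\Pi(\pi\kappa)$. Then $y'$ is the mark of an element of $\cN(z')$, so $y'=z_0$ and $\xi\in W\pi\kappa$. This forces $y=z_0$ and $\kappa'=\pi\kappa$.
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm:rigid}
If $z$ is rigid, then $L(z)$ has a Jordan--H\"older factor in $\cC(\Wobv(\tau))$.
\end{thm}

\begin{proof}
We induct on $\|z\|$. If $z$ is not restricted, apply \eqref{eq:steinberg}, Proposition~\ref{prop:step2} and the inductive hypothesis. If $z$ is restricted and lies in $Y$, then $L(z)$ is an obvious weight. In the remaining case, Proposition~\ref{prop:step1} and the inductive hypothesis show that $\nabla(z)$ has a Jordan--H\"older factor in $\cC(\Wobv(\tau))$. Then $L(z)\in\cC(\Wobv(\tau))$ by the definition of $\cC$.
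\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(ii)}]
If $L(z)\in\Wup(\tau)$ is $p$-regular, with $z$ restricted, then $z$ is rigid. So $L(z)\in\cC(\Wobv(\tau))$ by Theorem~\ref{thm:rigid}. The other inclusions are Corollary~\ref{cor:expl}.
\end{proof}

\section{Comparison with Herzig's recipe}\label{sec:herzig}

We now prove Theorem~\ref{thm:B}. By Theorem~\ref{thm:A}, for parts (i) and (ii) it suffices to show that the relevant weights in $\Wup(\tau)$ are $p$-regular and lie in $\Wq(\tau)$. We will use that $h_\nu\le h_x$ for $\nu\in P(x)$, and that $(p-1)h_v\le h_{(p-w\pi)v}$ for all $v$ and $w$.

\subsection{Deep weights}

The next lemma is the usual translation argument for deep weights, with an explicit bound. For the obvious weights, its consequence below is contained in \cite[Thm.~1.2]{LLHLM}.

\begin{lem}\label{lem:deep}
If $F(\lambda)$ is $(h-1)$-deep, then only the $\kappa\in X^0$ contribute to $c(\lambda,\lambda')$.
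\end{lem}

\begin{proof}
Suppose that $\kappa$ contributes. Then $\lambda+p\kappa\le\lambda'+\pi\kappa$. Pairing with a highest coroot on which $\kappa$ takes the value $h_\kappa$ gives $ph_\kappa\le(p-1)(h-1)+h_\kappa$, so $h_\kappa\le h-1$.

Put $z=\lambda'+\eta$ and write $\ch L(z)=\sum_{u\in W_p}m_u\chi(uz)$, where $\chi$ is the $W$-alternating extension of $\ch\nabla$ to $X$. By Brauer's formula,
\[
\ch(L(z)\otimes F(\pi\kappa))=\sum_{\xi}\dim F(\pi\kappa)_\xi\sum_u m_u\chi(u(z+\xi)).
\]
Only those $\xi$ with $z+\xi\in W_p(\lambda+\eta+p\kappa)$ affect the multiplicity of $F(\lambda+p\kappa)$. For such a $\xi$, the depth of $\lambda$ and the bound $h_\xi\le h-1$ show that $z$ and $z+\xi$ lie inside the same alcove. So $z+\xi$ is restricted, and the inner sum is $\ch L(z+\xi)$ by the translation principle. Hence $\lambda+p\kappa\in X_1$, and $\kappa\in X^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(i)}]
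An $(h-1)$-deep weight in $\Wup(\tau)$ has the form $L(x(\lambda))$ with $F(\lambda)$ also $(h-1)$-deep, and its existence forces $p\ge2h$. Write $\tau\cong\tau(w,\nu)$ with $\nu\in P(x(\lambda))$, and put $t=t(w,\nu)$. Since $h_\nu\le(p-1)(h-1)$, we have $h_t\le h-1$. So $pt=\nu+w\pi t$ lies on no wall, and $V(\tau)=R(w,\nu)$ by Lemma~\ref{lem:pres}(iii). Now \eqref{eq:CJ}, Lemma~\ref{lem:deep} and the converse of \eqref{eq:support} give $[\overline{V(\tau)}:F(\lambda)]\ge q_\lambda(\nu)>0$.
\end{proof}

\subsection{The optimal genericity}

We need the following part of \cite[Thm.~1.1]{LLHLM}, rewritten in our notation; their $h$ is our $h-1$. Suppose that $h\le\pr\mu\beta\le p-h$ for all $\beta\in\Phi^+$. If $\lambda\in X_1$ and $\zeta\in X$ are such that $\mu+w\pi\zeta$ lies inside the lowest alcove and $\mu+w\pi\zeta-p\zeta\in P(x(\lambda))$, then $F(\lambda)$ occurs in $\overline{R(w,\mu)}$.

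\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(ii)}]
As $\tau$ is $h$-generic, we have $\tau\cong\tau(w,\mu)$ with $h\le\pr\mu\beta<p-h$ for all $\beta\in\Phi^+$. Then $t=t(w,\mu)$ has $h_t<1$, so $pt=\mu+w\pi t$ lies on no wall and Lemma~\ref{lem:pres}(iii) applies.

Let $L(x)\in\Wup(\tau)$, with $x$ restricted. By that lemma, $\mu-(p-w\pi)\zeta\in P(x)$ for some $\zeta\in X$. We have
\[
(p-1)h_\zeta\le h_x+h_\mu<p(h-1)+p-h=(p-1)h,
\]
so $h_\zeta\le h-1$. Hence $\mu+w\pi\zeta$ lies inside the lowest alcove, and $L(x)$ is $p$-regular. In particular $x=x(\lambda)$ for a regular $F(\lambda)$, and the result quoted above gives $L(x)\in\Wq(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(iii)}]
Every coroot is conjugate to a simple one, so there are $\alpha\in\Delta$ and $w\in W$ with $\pr{w\eta}\alpha=1-h$. Choose $y\in X$ with $\pr y\alpha=0$ and $\pr y\gamma=2h$ for the other simple roots $\gamma$. Then $z=p\eta-y$ is restricted, and $L(z)$ is an obvious weight of $\tau=\tau(w,z)$. It is not regular, since $\pr z\alpha=p$, so it is not in $\Wq(\tau)$.

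On the other hand, Lemma~\ref{lem:pres}(i) shows that $\tau\cong\tau(w',\mu)$ for some $w'$, where $\mu=-w_0(y-w\eta)$. The pairings of $\mu$ with the simple coroots lie between $h-1$ and $3h-1$. So $h\le\pr{\mu+\eta}\beta\le3h(h-1)<p-h$ for all $\beta\in\Phi^+$, and $\tau$ is $(h-1)$-generic.
\end{proof}

\section{Examples for \texorpdfstring{$\GL_4$}{GL(4)} and \texorpdfstring{$\GL_5$}{GL(5)}}\label{sec:examples}

The two examples in this section prove Proposition~\ref{prop:C}.

\subsection{Preliminaries}

Let $G=\GL_n$, so that $X=\Z^n$ with basis $(e_i)$, $\pi=1$ and $\eta=(n-1,\dots,0)$. A cycle $(c_0\,\cdots\,c_{d-1})$ of $w$ contributes to $\tau(w,\mu)$ the $d$ Frobenius conjugates of $\omega_d^N$, where $N=\sum_jp^j\mu_{c_j}$ and $\omega_d$ is a fundamental character of niveau $d$ \cite[Def.~8.2.2]{GHS}. We refer to the base $p$ digits of $N$ modulo $p^d-1$, taken up to cyclic permutation, as the digits of the cycle. We write $\omega=\omega_1$.

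Suppose that $x=x(\lambda)$ satisfies
\begin{equation}\label{eq:small}
\ell_i(x):=n(x_1+\dots+x_i)-i(x_1+\dots+x_n)<(p-1)i(n-i)\qquad(1\le i<n).
\end{equation}
Then only the $\kappa\in X^0$ contribute to $c(\lambda,\lambda')$. Indeed, $\lambda+p\kappa\le\lambda'+\kappa$ implies $(p-1)\ell_i(-w_0\kappa)\le\ell_i(x)$ for all $i$, whereas a dominant $\kappa\notin X^0$ has $\ell_i(-w_0\kappa)\ge i(n-i)$ for some $i$. So \eqref{eq:CJ} and the converse of \eqref{eq:support} show that, for $p\ge2n-2$,
\begin{equation}\label{eq:occurs}
\text{if \eqref{eq:small} holds and $\nu\in P(x(\lambda))$, then $[\overline{R(w,\nu)}:F(\lambda)]>0$ for all $w$.}
\end{equation}

\subsection{A regular weight on a wall}

\begin{ex}\label{ex:GL4}
Let $n=4$ and $p\ge11$, and put
\[
z=(p+2,8,2,0),\qquad \nu=(p,8,2,2).
\]
The Serre weight $L(z)=F(p-1,6,1,0)$ is regular. The only dominant elements of $P(z)$ are $z$ and $\nu$, and $\nu$ is not strictly dominant. So $\nabla(z)=L(z)$, and $L(z)$ is never a shadow weight. Note that in any $\tau(w',z)$, a non-trivial cycle through the entry $p+2$ has a digit $2$ followed by one of $9,3,1$.

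First let $\tau=\tau(w,\nu)$ with $w=(4\,3\,2\,1)$. Its digits are $(3,2,8,0)$. Its four characters are distinct and form one Frobenius orbit, so it factors through no parameter of a proper Levi subgroup, and all its presentations use a $4$-cycle. The only digit $2$ is followed by $8$, so $L(z)$ is not obvious. Hence $L(z)\notin\Wexpl(\tau)$. However
\[
(\ell_1(z),\ell_2(z),\ell_3(z))=(3p-4,\,2p+16,\,p+12),
\]
so $z$ satisfies \eqref{eq:small}. By \eqref{eq:occurs} and Lemma~\ref{lem:pres}(iii), we have $L(z)\in\Wq(\tau)$.

Now let $\tau'=\tau(1,\nu)=\omega\oplus\omega^8\oplus\omega^2\oplus\omega^2$. If $\tau(w',z)$ is a sum of powers of $\omega$, then the digits of each cycle are all equal, which forces $w'=1$. As $\tau(1,z)=\omega^3\oplus\omega^8\oplus\omega^2\oplus1$, the weight $L(z)$ is not obvious for $\tau'$. But for $M=\GL_2\times\GL_1\times\GL_1$, the module $\nabla^M(p+2,0,8,2)$ has the constituent $L^M(p,2,8,2)$. This is an obvious weight for $(\omega\oplus\omega^2,\omega^8,\omega^2)$. So $L(z)$ is an obscure weight of $\tau'$.
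\end{ex}

\subsection{A \texorpdfstring{$p$}{p}-regular weight outside \texorpdfstring{$\Wq(\tau)$}{W?(tau)}}

\begin{ex}\label{ex:GL5}
Let $n=5$, $p>100$ and $r=(p+1)/2$. Put
\begin{align*}
x&=(2p+20,\ 2p+9,\ p+10,\ r-1,\ 0),\\
x'&=(p+20,\ p+10,\ p+10,\ r,\ 0),\\
\mu&=(p+20,\ p+10,\ p,\ r,\ 10).
\end{align*}
Write $x=x(\lambda)$ and $x'=x(\lambda')$ with $\lambda,\lambda'\in X_1$. Let $w=(1\,4)(2\,5\,3)$, acting by $we_i=e_{w(i)}$, and let $\tau=\tau(w,\mu)$. The five characters of $\tau$ are distinct, so $V(\tau)=R(w,\mu)$. The weight $L(x)$ is $p$-regular. We show that it lies in $\cC(\Wobv(\tau))$ but not in $\Wq(\tau)$.

We first find all $\nu=\mu+(p-w)\zeta$ in $P(x)$. The entries of $\zeta$ have sum $2$, and $(p-1)h_\zeta\le h_x+h_\mu$ gives $h_\zeta\le3$. So these entries have absolute value at most $3$. Modulo $p$, the vector $(20,10,0,r,10)-w\zeta$ must be a permutation of $(20,9,10,r-1,0)$. Hence $w\zeta$ is $e_4+e_5$ or $e_4+e_2$. In the first case $\nu_1+\nu_2>x_1+x_2$, so $\nu\notin P(x)$. In the second case
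\[
\nu^+=(2p+20,\ 2p,\ p+9,\ r-1,\ 10)=s_{e_3-e_5,1}\,s_{e_2-e_5,2}\,x\preceq x.
\]
So there is exactly one such $\nu$. In particular $L(x)\in\cC(\Wobv(\tau))$, by Theorem~\ref{thm:A}.

Next we check that $q_\lambda(\nu)=1$. The wall $H_{e_2-e_5,2}$ supports a lower face of the alcove of $x$, which corresponds to an upper face of the alcove of $\lambda+\eta$. By translation onto this face \cite[II.9.22]{Jan}, the function $q_\lambda$ on $W_px$ is unchanged by crossing faces of this type. Thus
\[
q_\lambda(\nu^+)=q_\lambda(2p+20,\ 2p+9,\ p,\ r-1,\ 10).
\]
This last weight differs from $x$ only in its final three entries, so the multiplicity can be computed in a Levi subgroup of type $\GL_3$. There the two weights are reflections of one another in a lower face of the alcove of $(p+10,r-1,0)$. The same translation argument gives the value $q_\lambda(x)=1$. So the right-hand side of \eqref{eq:CJ} for $\lambda$ equals $1$.

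We have $\mu=s_{e_3-e_5,1}x'\in P(x')$, and $x'$ satisfies \eqref{eq:small} because $p>100$. By \eqref{eq:occurs}, $F(\lambda')$ occurs in $\overline{V(\tau)}$. The weight
\[
\lambda'+\eta=(4p,\ 3p+r,\ 3p+10,\ 2p+10,\ p+20)
\]
lies on the single wall $H_{e_3-e_4,1}$. For $\kappa=(0,0,0,-1,-1)$ we have $\lambda+p\kappa=\lambda'-e_2-e_4$, and $\lambda+p\kappa+\eta$ lies in the adjacent alcove above that wall. By translation out of the wall \cite[II.7.20]{Jan}, $F(\lambda+p\kappa)$ is a constituent of $F(\lambda')\otimes F(\kappa)$. So $c(\lambda,\lambda')\ge1$.

The irregular weight $F(\lambda')$ therefore accounts for the whole left-hand side of \eqref{eq:CJ}. It follows that $F(\lambda)$ does not occur in $\overline{V(\tau)}$, and so $L(x)\notin\Wq(\tau)$.
\end{ex}

\begin{rem}
The original recipe in \cite{Her} also uses the irregular factors of $\overline{V(\tau)}$, and it would predict $L(x)$ if $F(\lambda+(p-1)\kappa)$ occurred. This weight differs from $F(\lambda')$, and $c(\lambda,\lambda+(p-1)\kappa)\ge1$, so the same count excludes it. Example~\ref{ex:GL5} thus applies to both forms of the recipe.
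\end{rem}

\end{document}
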